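# Equilibration Threshold, Overload Pinning and Sampling Hardness for Hamiltonian Routing in Large-Scale QKD Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Routing in Quantum Key Distribution (QKD) networks can be encoded in a Hamiltonian with quadratic congestion and a squared overload penalty, and explored by Metropolis annealing. In this work we determine how far that annealer can be cooled, in the worst case, while still reaching equilibrium. Consider $M$ demands with integer flows and bounded route overlap, where any number of demands may share a link. The annealer equilibrates in $O(M\ln M)$ steps at all temperatures above $\exp(C\sqrt{\ln M})$, whereas Dobrushin's condition requires a temperature of order $M$. The form of this bound is optimal. At temperature $\exp(c\sqrt{\ln M})$ the annealer can need superpolynomial time, and no polynomial-time sampler exists unless NP = RP.

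## I. Introduction

A QKD network serves many demands from a limited supply of secret key. Rosales [1] encodes the resulting routing problem in an effective Hamiltonian and minimizes it with a Metropolis annealer and a stochastic tensor-network truncation. That work gives no convergence guarantee and notes that the annealer may become trapped. The temperature at which trapping begins is left open.

General criteria are restrictive under heavy traffic. If $D$ demands can use one link, Dobrushin's condition [2] and the spectral-width condition [3] require a temperature proportional to $D$. For Ising models, Mikulincer and Sohn [4] allow one large negative eigenvalue. Guo, Spielman and Zhang [5] prove a spectral gap whenever $\lambda_{\max}(\tanh J)<1$. With two routes per demand and no overload term, bounding the cubic part of $\tanh$ by row sums turns this into $T\gtrsim D^{1/3}$.

These Ising results concern pair interactions, while the overload penalty couples all demands on a link at once. Convex many-body costs have been treated under structural assumptions: extension-parallel networks [6], variables that enter only two constraints [7], or a pointwise matrix condition [8].

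The present work locates the worst-case threshold for the unmodified Hamiltonian of Ref. [1] at
$$\ln T=\Theta(\sqrt{\ln M}).$$
The positive result allows any topology of bounded route overlap, and arbitrary capacities and local route energies.

Several ingredients are borrowed: duplicate variables [9], integration of one Gaussian scale [10,11], the cluster expansion [12], and entropic independence [13]. The periodic pinning in the lower bound follows the sine-Gordon picture of integer-valued fields [14]. The two new ingredients are the use of integer translations to control the expansion to growing order, and a network gadget that saturates this control.

Some reservations apply. The flows must be integers, the quadratic weight must be positive, and the constants are not optimized. We prove no performance guarantee for the tensor-network heuristic. All results are analytical.

Section II defines the model and Section III states the results. Sections IV and V prove rapid equilibration, and Section VI proves the converse. Section VII compares the two mechanisms, and Section VIII concludes.

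## II. Hamiltonian Routing Framework

### A. Multi-Demand Model and Effective Hamiltonian

The network has $m$ links and $M\ge3$ demands. Demand $a$ has a positive integer flow $f_a$ and selects a route $p_a$ among $q\ge2$ candidates, which may repeat. The load of a link is the total flow crossing it. Following Ref. [1],
$$H(\mathbf p)=\sum_a h_{a,p_a}+\sum_e\Phi_e(\mathrm{load}(e)),\qquad \Phi_e(x)=\lambda x^2+\mu\max(0,x-c_e)^2. \tag{1}$$
The local energies $h_{a,p}$, which collect latency, key rate and risk, are arbitrary real numbers. We assume $\lambda>0$ and $\mu\ge0$, and put $K=1+\mu/\lambda$. The equilibrium distribution at temperature $T=1/\beta$ is $\pi\propto e^{-\beta H}$.

### B. Overlap and Occupancy Parameters

A link available to only one demand contributes a local energy, which we absorb into $h$. The remaining links are *shared*.

Moving one demand between two of its routes changes the shared loads by an integer *rerouting vector*. Let $\mathcal V$ be the set of distinct nonzero rerouting vectors, taken up to sign. The *overlap* is any integer $d\ge3$ such that
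$$\sum_e|v_e|<d\quad(v\in\mathcal V),\qquad \sum_{v\in\mathcal V}|v_e|<d\quad(\text{every shared }e). \tag{2}$$
The *occupancy* $D$, with $3\le D\le M$, bounds the number of demands that can use any one link.

The overlap counts types of moves, regardless of how many demands make them. It is bounded, independently of network size, when degrees, route lengths and flows are bounded. On any $n$-node network with flows at most $F$ and candidates determined by the endpoints, one may take $d=(nqF)^2$.

## III. Monte Carlo Dynamics and Equilibration Threshold

We analyze the update of Ref. [1] at a fixed temperature. A run of duration $t$ consists of a Poisson number of steps with mean $t$, which removes periodicity.

> **Meta-Code 1: Metropolis Step**
> 1. Draw a demand uniformly.
> 2. Draw one of its other $q-1$ candidates uniformly.
> 3. Make the change with probability $\min(1,e^{-\beta\Delta H})$.

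**Theorem 1.** *There is an absolute constant $C$ with the following property. If*
$$T\ge(\lambda+\mu)\,(Kd\ln M)^C\exp\big(C\sqrt{\ln D\,\ln d}\big), \tag{3}$$
*then, from any initial state, a run of duration*
$$t\ge 2qM\ln\!\big(\varepsilon^{-2}\ln(1/\pi_{\min})\big)$$
*ends within total variation distance $\varepsilon$ of $\pi$. The same holds for any $C^{1,1}$ link costs with $2\lambda\le\Phi_e''\le2(\lambda+\mu)$.*

Here $\ln(1/\pi_{\min})\le M\ln q+\beta(H_{\max}-H_{\min})$. The duration is therefore $O(qM\ln M)$ for fixed $\varepsilon$ and polynomially bounded $q$ and $\beta H$. For fixed $\lambda,\mu,d$, the right side of (3) is $\exp(O(\sqrt{\ln M}))$.

**Theorem 2.** *Fix rational $\lambda,\mu>0$, and consider instances with unit flows, $q=2$, $h\equiv0$ and $d=11$.*

*(i) For every large $T$ there is an instance with $M\le\exp(O(\ln^2T))$ on which, from some initial state, the annealer stays at distance more than $1/4$ from $\pi$ for $e^T$ steps.*

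*(ii) There is $c>0$ such that, unless NP = RP, no polynomial-time randomized algorithm samples within distance $1/4$ of $\pi$ on all these instances at $T=\lceil\exp(c\sqrt{\ln M})\rceil$.*

Theorem 1 also yields an optimization guarantee. There are $q^M$ states, so with probability at least $1-2\varepsilon$ the output satisfies
$$H\le H_{\min}+T\big(M\ln q+\ln(1/\varepsilon)\big).$$
For fixed parameters, the error at the temperature (3) is $M^{1+o(1)}$, while the congestion energy is at least $\lambda M^2/m$. Rounding a convex relaxation also reaches this accuracy. The new content is that the annealer itself reaches equilibrium.

## IV. Reduction to an Integer Lattice System

### A. Scales and Covariance Bound

In Sections IV and V, $C$ denotes an absolute constant that may change between lines. We may assume that $d$ exceeds a large absolute constant, since this changes only the constant in (3). Set
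$$k=\Big\lceil\sqrt{\ln D/\ln d}\,\Big\rceil,\qquad s=(Kd^k\ln M)^{C_0},\qquad \eta=s^{-1/2},\qquad \kappa=4\beta(\lambda+\mu),$$
where the absolute constant $C_0$ is chosen last and large. Since $d^{k^2}\ge D$, a suitable constant in (3) gives
$$\kappa\le s^{-6},\qquad s^{k/2}\ge D,\qquad e^{-\sqrt s}\le 1/M. \tag{4}$$

**Proposition 3.** *For all functions $\varphi_a$,*
$$\operatorname{Var}_\pi\Big(\sum_a\varphi_a(p_a)\Big)\le(1+4\eta)\sum_a\operatorname{Var}_\pi\varphi_a(p_a).$$

The proof uses only (2), the occupancy bound and the bounds on $\Phi_e''$. It therefore applies also after changing $h$ or freezing any set of demands.

### B. From Covariances to Equilibration

We first deduce Theorem 1, by the argument of Ref. [13]. Write $\operatorname{Ent}g=\mathbb E[g\ln(g/\mathbb Eg)]$ and $\vartheta=1/(1+4\eta)$. For positive variables $z_{a,p}$, let
$$\Psi(z)=\ln\mathbb E_\pi\prod_a z_{a,p_a}^{\vartheta}.$$
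Its second derivative in direction $\dot z$ is $\vartheta^2\operatorname{Var}(\sum_a\varphi_a)-\vartheta\sum_a\mathbb E\varphi_a^2$, where $\varphi_a=\dot z_{a,p_a}/z_{a,p_a}$ and the moments are taken with modified local energies. Proposition 3 shows that $\Psi$ is concave. Hence $\Psi(z)\le\vartheta\sum_a(\mathbb E_\pi z_{a,p_a}-1)$.

Given $g>0$ with mean one, take $z_{a,p}=\mathbb E[g\mid p_a=p]$. Then $\Psi(z)\le0$, and the Gibbs variational inequality gives
$$\sum_a\operatorname{Ent}\big(\mathbb E[g\mid p_a]\big)\le(1+4\eta)\operatorname{Ent}g. \tag{5}$$

Let $R_n$ be the expected conditional entropy of $g$ when a uniformly chosen set of $n$ demands is left free. The chain rule and the conditional form of (5) give $R_{n-1}\ge(1-(1+4\eta)/n)R_n$. Since $4\eta(1+\ln M)\le1/2$,
$$R_1\ge\frac{\operatorname{Ent}g}{M}\prod_{n=2}^M\Big(1-\frac{4\eta}{n-1}\Big)\ge\frac{\operatorname{Ent}g}{2M}.$$

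Each Metropolis transition has at least $1/q$ times the probability of the corresponding heat-bath transition. Also $\operatorname{Cov}(g,\ln g)\ge\operatorname{Ent}g$ by Jensen's inequality. The entropy production is therefore at least $R_1/q$, and relative entropy decays as $e^{-t/(2qM)}$. Its initial value is at most $\ln(1/\pi_{\min})$, so Pinsker's inequality proves Theorem 1. ∎

### C. Two Replicas

To prove Proposition 3, draw independent $\mathbf p,\mathbf p'$ from $\pi$ and condition on all the unordered pairs $\{p_a,p'_a\}$. Each demand with $p_a\ne p_a'$ retains a sign $\sigma_a=\pm1$ that specifies the order. We will show that, under the conditional law $\nu$,
$$\mathbb E_\nu\Big(\sum_a\omega_a\sigma_a\Big)^2\le(1+4\eta)\sum_a\omega_a^2 \tag{6}$$
for all real $\omega_a$. Taking $\omega_a\sigma_a=\varphi_a(p_a)-\varphi_a(p'_a)$ and averaging then gives the proposition.

Signs with zero rerouting vector are independent and uniform, and can be discarded. Group the others into *classes* $r$ according to their vector in $\mathcal V$, orienting the signs consistently. Class $r$ has $B_r\le D$ members. Put $N_r=\frac12\sum_{a\in r}\sigma_a$, and let $A$ be the integer matrix whose columns are the class vectors.

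The two replicas have loads $\bar y\pm AN$, with $\bar y$ fixed by the conditioning. The local energies do not depend on the signs. Thus
$$\nu(N)\propto\prod_r\binom{B_r}{B_r/2+N_r}\prod_e e^{-W_e((AN)_e)},$$
where $W_e(u)=\beta[\Phi_e(\bar y_e+u)+\Phi_e(\bar y_e-u)]$ is even and $\kappa/K\le W_e''\le\kappa$.

Let $\bar\omega_r$ be the mean of $\omega$ on class $r$, and let $\varrho_r$ be the correlation of two distinct signs in that class. By exchangeability, the left side of (6) equals
$$\mathbb E_\nu\Big(2\sum_r\bar\omega_rN_r\Big)^2+\sum_r(1-\varrho_r)\sum_{a\in r}(\omega_a-\bar\omega_r)^2.$$
Given all other signs, the weights of two signs in one class satisfy $w_{+-}=w_{-+}$ and $w_{++}w_{--}\ge e^{-\kappa d^2}w_{+-}^2$. The arithmetic–geometric mean inequality gives $\varrho_r\ge-\kappa d^2/4\ge-\eta$. It remains to prove, for all real $t$,
$$\mathbb E_\nu(t\cdot N)^2\le(1+4\eta)\sum_r\frac{B_r}{4}t_r^2. \tag{7}$$

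### D. Gaussian Smoothing

Call a class *large* if $B_r\ge8s^2$ and *small* otherwise. For a large class put $b_r=4/(B_r+2)$, so that $1/D\le b_r\le1/(2s^2)$. Using the Gamma function, write
$$\binom{B_r}{B_r/2+x}=e^{-b_rx^2/2-V_r(x)}.$$
The bounds $1/z\le(\ln\Gamma)''(z)\le1/(z-1)$ show that $V_r$ is convex, and that $V_r''\le6b_r/s$ in the window $|x|\le B_r/\sqrt s$.

Outside this window, replace $V_r$ by its tangent lines at the endpoints. Let $\tilde\nu$ be the resulting measure, with large $N_r$ ranging over all of $\mathbb Z+B_r/2$. Its weights dominate those of $\nu$, and equal them when every large class is in its window.

For each large class, append the unit row $e_r$ to $A$ and give it the potential $W_j=V_r$. We call these *prior rows* and the original ones *link rows*. Every row and column now has $\ell_1$ norm at most $d$. Moreover $0\le W_j''\le\kappa_j$, with $\kappa_j=\kappa$ on link rows and $\kappa_j=6b_r/s$ on prior rows. Define
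$$Z(\xi)=\sum_Ne^{\xi\cdot N}\prod_{r\text{ small}}\binom{B_r}{B_r/2+N_r}\prod_{r\text{ large}}e^{-N_r^2/2s^2}\prod_je^{-W_j((AN)_j)}.$$

**Lemma 4.** *For every real $\xi$, $\nabla^2\ln Z(\xi)\preceq\operatorname{diag}(\Sigma_r)$, where $\Sigma_r=s^2+\eta s^4b_r$ for large classes and $\Sigma_r=(1+\eta)B_r/4$ for small classes.*

We prove the lemma in Section V and deduce (7) now. Put $a_r=s^{-2}-b_r>0$. A Gaussian integral over the large coordinates gives
$$\mathbb E_{\tilde\nu}e^{\tau t\cdot N}\propto\int e^{-\sum_r z_r^2/2a_r}Z(\tau t+z)\,dz.$$
For a large class, $\Sigma_r^{-1}-a_r\ge(1-\eta)b_r$. Therefore
$$\max_\zeta\Big[\Sigma_r(t_r+\zeta)^2-\frac{\zeta^2}{a_r}\Big]=\frac{t_r^2}{\Sigma_r^{-1}-a_r}\le(1+2\eta)\frac{B_r}4t_r^2.$$

Let $Q=(1+2\eta)\sum_rB_rt_r^2/4$. By Lemma 4, the integrand multiplied by $e^{-\tau^2Q/2}$ is jointly log-concave in $(z,\tau)$. Marginals of log-concave functions are log-concave [15], so $e^{-\tau^2Q/2}\mathbb E_{\tilde\nu}e^{\tau t\cdot N}$ is log-concave in $\tau$. It is also even, and hence at most one.

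It follows that $\mathbb E_{\tilde\nu}(t\cdot N)^2\le Q$. Chernoff's bound also shows that some large class leaves its window with probability at most $2Me^{-8s}\le\eta$. Domination of the weights now gives $\mathbb E_\nu(t\cdot N)^2\le Q/(1-\eta)$, which proves (7).

## V. Cluster Expansion of the Smoothed System

This section proves Lemma 4. Put $\delta_j=\kappa_js^2$. Then $\delta_j\le s^{-4}$ on link rows and $\delta_j\le3/s$ on all rows.

### A. Recentering

Fix $\xi$. Let $I_r(x)=x^2/2s^2$ for a large class. For a small class, let $I_r$ be the Legendre transform of the logarithmic moment generating function of its binomial weight. Minimize
$$\sum_r\big(I_r(x_r)-\xi_rx_r\big)+\sum_jW_j((Ax)_j).$$
This function is convex and coercive. Its minimizer $x$ is interior, because the slopes of the binomial terms diverge at their endpoints.

Subtract from each $W_j$ its tangent at $(Ax)_j$ and call the remainder $\widetilde W_j$. By stationarity of $x$, the measure defining $Z(\xi)$ is proportional to
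$$\prod_r\rho_r(N_r)\prod_je^{-\widetilde W_j},\qquad 0\le\widetilde W_j\le\tfrac12\kappa_j\,(A(N-x))_j^2.$$
For a large class, $\rho_r\propto e^{-(N_r-x_r)^2/2s^2}$. For a small class, $\rho_r$ is a tilted binomial law with mean $x_r$.

Let $\langle\cdot\rangle_t$ denote expectation under the normalized product of the laws $\rho_r^t\propto\rho_re^{t_rN_r}$. Then
$$\nabla^2\ln Z(\xi)=\operatorname{diag}(\operatorname{Var}\rho_r)+\nabla_t^2\ln\Big\langle\prod_je^{-\widetilde W_j}\Big\rangle_t\Big|_{t=0}. \tag{8}$$
The variances are at most $B_r/4$ for small classes. For large classes they are at most $s^2+e^{-s}$, by Poisson summation.

### B. Analytic Expansion

We allow complex $t$ in the polydisc $\mathbb D=\{|t_r|\le1/(ds)\}$. Put $X_r=|N_r-x_r|/s$. Hoeffding's lemma for small classes, and comparison with a Gaussian integral for large ones, give $\mathbb E_{\rho_r}e^{X_r}\le C$. By convexity, $\mathbb E_{\rho_r}e^{\epsilon X_r}\le1+C\epsilon$ for $0\le\epsilon\le1$. Hence, on $\mathbb D$,
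$$|\rho_r^t|\le(1+C/d)\,e^{X_r/d}\rho_r.$$

With $u_j=\sum_r|A_{jr}|X_r$, we have $\widetilde W_j\le\delta_ju_j^2\le d^4\delta_je^{u_j/d^2}$ and $\sum_ju_j/d^2\le\sum_rX_r/d$. A set $S$ of rows meets at most $d|S|$ classes. Integrating over those classes against the absolute values $|\rho^t_r|$ therefore gives
$$\Big|\Big\langle\prod_{j\in S}(e^{-\widetilde W_j}-1)\Big\rangle_t\Big|\le\prod_{j\in S}d^5\delta_j. \tag{9}$$
The same argument bounds the absolute integrals of $\widetilde W_j$ and $\widetilde W_j^2$ by $d^5\delta_j$ and $d^{10}\delta_j^2$.

Two rows are adjacent if they meet a common class. Each row has at most $d^2$ neighbours, and lies in at most $(ed^2)^n$ connected sets of size $n$. Introduce
$$Z_S(w,t)=\Big\langle\prod_{j\in S}\big(1+w_j(e^{-\widetilde W_j}-1)\big)\Big\rangle_t.$$
This is a polymer partition function. Its polymers are connected sets of rows, and two polymers are incompatible when their union is connected.

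The Kotecký–Preiss theorem [12] assumes that the polymer weights satisfy $\sum_{\gamma'\text{ incompatible with }\gamma}|\zeta(\gamma')|e^{|\gamma'|}\le|\gamma|$ for every $\gamma$. It then gives a convergent cluster series for the logarithm, in which the clusters incompatible with $\gamma$ contribute at most $|\gamma|$ in absolute value.

For $|w_j|\le1/(d^{10}\delta_j)$, the bound (9) gives $|\zeta(\gamma)|\le d^{-5|\gamma|}$, so the assumption holds. Thus $\ln Z_S$ is analytic and $|\ln Z_S|\le|S|$. Define
$$F_R=\sum_{S\subseteq R}(-1)^{|R\setminus S|}\ln Z_S.$$
This vanishes if $R$ is disconnected, and also if $w_j=0$ for some $j\in R$. Apply the Schwarz lemma in each $w_j$ and set $w=1$. We obtain
$$\ln\Big\langle\prod_je^{-\widetilde W_j}\Big\rangle_t=\sum_{R\text{ connected}}F_R(t),\qquad |F_R(t)|\le\prod_{j\in R}d^{11}\delta_j\quad(t\in\mathbb D). \tag{10}$$

### C. Integer Translations

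The estimate (10) alone is insufficient. Lemma 4 tolerates only an error $\eta s^4b_r$, and $b_r$ may be of order $1/D$. We now show that low-order terms depend on the large coordinates almost entirely through the corresponding rows of $A$.

Let $v$ be an integer vector supported on large classes, with $(Av)_j=0$ for all $j\in R$. Replacing a real $t$ by $t+v/s^2$ translates the product law by $v$. This leaves every $\widetilde W_j$, $j\in R$, unchanged. Hence
$$F_R(t+v/s^2)=F_R(t). \tag{11}$$

For a direction $t$, let $t^{\mathrm L}$ and $t^{\mathrm S}$ be its parts on the large and small classes, and put $\ell=At^{\mathrm L}$. Let $|t|_R$ be the Euclidean norm over the classes met by $R$. We write $F''$ for the Hessian at zero.

**Lemma 5.** *Let $|R|\le k$. Suppose $F$ is analytic and bounded by $g$ on $\mathbb D$, depends only on the classes met by $R$, and has the invariance (11). There is a vector $t^1$, supported on large classes, such that $\bar t=t^1+t^{\mathrm S}$ satisfies*
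$$|F''[t,t]-F''[\bar t,\bar t]|\le g\,d^{C|R|}e^{-\sqrt s}|t|_R^2, \tag{12}$$
$$|F''[\bar t,\bar t]|\le g\,d^{C|R|}s^2\Big(\sum_{j\in R}\ell_j^2+|t^{\mathrm S}|_R^2\Big). \tag{13}$$

*Proof.* Discard the classes not met by $R$. Restrict $A$ to the rows in $R$ and the large columns. Choose a maximal nonsingular submatrix $A_{IJ}$, with determinant $\Delta$. Then $|\Delta|\ge1$, and every minor is at most $d^{|R|}$ in absolute value. Cramer's rule gives
$$t^{\mathrm L}=t^1+\sum_{r\notin J}\frac{t_r}{\Delta}v^{(r)},\qquad t^1=A_{IJ}^{-1}\ell_I.$$
Here the sum runs over large classes, and each $v^{(r)}$ is an integer null vector with entries bounded by $d^{|R|}$. If there are no large columns, take $t^1=0$.

Cauchy's estimate bounds every entry of $F''$ by $2gd^2s^2$. Since $\|t^1\|_1\le d^{C|R|}\sum_{j\in R}|\ell_j|$, this proves (13).

Now fix $v=v^{(r)}$ and any coordinate $r'$. The function $\phi(\theta)=(\partial_{r'}F)(\theta v/s^2)$ has period one. It is analytic and bounded by $2gds$ on the disc of radius $\theta_0=s/(2d^{k+1})\ge\sqrt s$. Shifting the contour to $\operatorname{Im}\theta=\pm\theta_0/2$ bounds its $n$th Fourier coefficient by $2gds\,e^{-\pi\theta_0|n|}$. Consequently
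$$|F''[v,e_{r'}]|=s^2|\phi'(0)|\le g\,e^{-\sqrt s}.$$
The left side of (12) equals $|F''[t-\bar t,t+\bar t]|$, so (12) follows. ∎

### D. Summation

The count of connected sets and $\delta_j\le3/s$ imply, for $n\geq 0$,
$$\sum_{\substack{R\ni j\text{ connected}\\|R|>n}}\ \prod_{j'\in R\setminus\{j\}}d^C\delta_{j'}\le 2\,(d^{C'}/s)^n, \tag{14}$$
with another absolute constant $C'$. Every set meeting a small class contains a link row, for which $\delta_j\le s^{-4}$. We divide the terms in (10) into four groups.

*Leading link terms.* For a link row $j$, write $F_{\{j\}}=F+F^{\mathrm{rem}}$ with $F=-\langle\widetilde W_j\rangle_t$. Both pieces satisfy (11). By Section V B, $|F|\le d^5\delta_j$ and $|F^{\mathrm{rem}}|\le d^C\delta_j^2$.

Suppose $j$ meets a large class $r$. In Lemma 5 take $t^1=(\ell_j/A_{jr})e_r$. The tilts $\pm e_r/s^2$ shift $N_r$ by $\pm1$, so the lower curvature bound gives
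$$F(e_r/s^2)+F(-e_r/s^2)-2F(0)\le-\kappa A_{jr}^2/K.$$
By Cauchy's estimates, the left side differs from $s^{-4}\partial_r^2F(0)$ by at most $d^C\kappa/s^2\le\kappa/(2K)$. Hence $F''[t^1,t^1]\le-\kappa s^4\ell_j^2/(2K)$.

The entries of $F''$ are at most $d^C\kappa s^4\le d^Cs^{-2}$. Bounding the cross term by the arithmetic–geometric mean inequality gives
$$F''[\bar t,\bar t]\le-\frac{\kappa s^4}{4K}\ell_j^2+Kd^Cs^{-2}|t^{\mathrm S}|_{\{j\}}^2.$$
This also holds if $j$ meets no large class, since then $\ell_j=0$.

*Link remainders and sets with $2\le|R|\le k$.* By (13) and (14), their total contribution along the vectors $\bar t$ is at most
$$\frac{d^C}{s}\sum_j\kappa_js^4\ell_j^2+d^Cs^{-2}|t^{\mathrm S}|^2.$$
On a prior row, $\kappa_js^4\ell_j^2=6s^3b_rt_r^2$. The errors (12) from these first two groups sum to at most $d^Ce^{-\sqrt s}|t|^2$.

*Single prior rows.* Cauchy's estimate bounds each by $d^Cs^3b_rt_r^2$.

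*Sets with $|R|>k$.* Cauchy's estimate and (14) bound their sum by a diagonal quadratic form. Its coefficient on a small class is at most $d^Cs^{-2}$. By (4), its coefficient on a large class is at most
$$s^2(d^C/s)^k\le s^{2-k/2}\le s^2b_r.$$

Adding the four groups and using $e^{-\sqrt s}\le\min(b_r,s^{-2})$, we bound the last quadratic form in (8) by
$$\Big(\frac{d^C}s-\frac1{4K}\Big)\kappa s^4\sum_{j\text{ link}}\ell_j^2+d^Cs^3\sum_{r\text{ large}}b_rt_r^2+Kd^Cs^{-2}|t^{\mathrm S}|^2.$$
For large $C_0$, the first term is nonpositive and the other two fit within the allowances of Lemma 4. This proves Lemma 4 and completes the proof of Theorem 1. ∎

## VI. Overload-Induced Pinning and Hardness

In this section constants may depend on $\lambda$ and $\mu$, and $o(1)$ refers to $T\to\infty$. Put $\alpha=2\lambda/T$ and $\alpha'=\mu/T$.

### A. Linear Forms as Network Links

A *variable* is a class of $B_r$ unit demands with two routes each, where $B_r$ is even. Its value $N_r$ is the number choosing the first route, minus $B_r/2$. A *term* is a form $y=\sum_rA_rN_r+o$, with $A_r\in\{0,\pm1\}$ and $o\in\mathbb Z$.

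For each term, create two links $e^+$ and $e^-$. If $A_r=1$, send the first route of class $r$ through $e^+$ and the second through $e^-$. Reverse this if $A_r=-1$. Realize the offset by $2|o|$ demands whose routes both consist of the appropriate link. The loads are then $\bar y\pm y$ for a constant $\bar y$.

Give each demand in a class its own endpoints. Complete its routes into simple paths with private links, using equally many on both routes. These links add a constant energy.

With capacities too large to be exceeded, a term has weight $e^{-\alpha y^2}$, up to a constant factor. We call it a *spring*. Giving $e^+$ the capacity $\bar y+\gamma$ produces a *kinked spring*, with weight
$$\psi_\gamma(y)=e^{-\alpha y^2}w(y-\gamma),\qquad w(u)=e^{-\alpha'\max(0,u)^2}.$$

Below, each variable enters at most five terms and each term contains at most three variables. Thus (2) holds with $d=11$.

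### B. Transmission Through a Kink

Write $\hat\psi_\gamma(\theta)=\sum_{y\in\mathbb Z}\psi_\gamma(y)e^{i\theta y}$.

**Lemma 6.** *There is a rational $\tau\in(0,1/4]$ such that, for large $T$ and every $\theta$, some $\gamma\in\{\pm\tau,\pm2\tau\}$ satisfies $|\hat\psi_\gamma(\theta)|/\hat\psi_\gamma(0)\ge T^{-2}$.*

*Proof.* Consider
$$S(y)=w(y+2\tau)-2w(y+\tau)+2w(y-\tau)-w(y-2\tau).$$
It vanishes for $y\le-1$, and $S(0)=-2\alpha'\tau^2(1+o(1))$. For $y\ge1$ it is a third difference of a Gaussian, so $|S(y)|=O(\tau^3\alpha'^{3/2})$. Therefore $\sum_{y\ge1}e^{-\alpha y^2}|S(y)|=O(\tau^3\alpha')$.

For a small fixed $\tau$, the term $y=0$ dominates and
$$|\hat\psi_{-2\tau}-2\hat\psi_{-\tau}+2\hat\psi_\tau-\hat\psi_{2\tau}|(\theta)\ge\alpha'\tau^2.$$
One of the four transforms thus has modulus at least $\alpha'\tau^2/6$. Since $\hat\psi_\gamma(0)=O(\sqrt T)$, its ratio is $\Omega(T^{-3/2})$. ∎

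### C. Gears and Amplification

Choose $P=2^k$ with $T^4\le P<2T^4$. We first sum all internal variables over $\mathbb Z$ without binomial weights, and restore those weights afterwards.

A *gear* with input $Y_0$ has variables $Y_j,Y_j'$ for $1\le j\le k$, and terms
$$y_j=Y_{j-1}-Y_j-Y_j',\qquad y_j'=Y_j-Y_j'.$$
Both terms at level $j$ are kinked springs, with $\gamma_j$ supplied by Lemma 6 for the frequency $2\pi2^{j-1}/P$.

We have $y_j-y_j'=Y_{j-1}-2Y_j$. The internal variables are therefore in bijection with the integer term values satisfying
$$\sum_j2^{j-1}(y_j-y_j')\equiv Y_0\pmod P.$$

Let $x=\pi^2/(\alpha P^2)=\Theta(T^{-7})$. Join $Y_0$ to a variable $Y$ by a chain of $n_c=\lceil3k\ln T/x\rceil$ springs. Summing out the chain and the gear gives, up to normalization,
$$G(Y)=\sum_{n=0}^{P-1}g_ne^{-2\pi inY/P},\qquad g_n=\chi(2\pi n/P)^{n_c}\prod_{j=1}^k\left|\frac{\hat\psi_{\gamma_j}(2\pi n2^{j-1}/P)}{\hat\psi_{\gamma_j}(0)}\right|^2,$$
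where $\chi$ is the characteristic function of one spring. Equivalently, $G(Y)/P$ is the probability that independent term values satisfy the required congruence.

Poisson summation gives $\chi>0$ and $\chi(\theta)=e^{-\theta^2/4\alpha}+O(e^{-\pi^2/4\alpha})$ for $|\theta|\le\pi$. Hence $\chi(2\pi/P)=e^{-x(1+o(1))}$, while $\chi(2\pi n/P)\le e^{-3x}$ for $n\not\equiv0,\pm1$. It follows that
$$g_0=1,\qquad T^{-15k/2}\le g_1=g_{P-1}\le T^{-2k},\qquad 0\le g_n\le T^{-9k}\quad\text{otherwise}.$$
With $\epsilon=2g_1$, we obtain, uniformly in $Y$,
$$\ln G(Y)=\epsilon\big(\cos(2\pi Y/P)+o(1)\big),\qquad \epsilon\ge e^{-O(\ln^2T)}. \tag{15}$$

Take a complete binary tree of springs with $n=2^J$ leaves, where $E=n\epsilon=\Theta(T^5)$. Then $J=O(\ln^2T)$. Attach a chain and a gear to every leaf. The root is a class of $P$ demands, and its variable, shifted by $P/2$, is $U\in\{0,\dots,P\}$.

Summing out all other variables gives the weight
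$$\rho(U)=\mathbb E\prod_{\text{leaves }v}G(U+\xi_v).$$
Each $\xi_v$ is a sum of $J$ independent spring values. By Poisson summation, each spring value has moment generating function at most $e^{t^2/4\alpha}$. Thus
$$\Pr\big(\max_v|\xi_v|>P/\ln T\big)\le2n\exp\Big(-\frac{\alpha P^2}{J\ln^2T}\Big)\le e^{-T^6}.$$
The product of the $G$ factors always lies between $e^{-2E}$ and $e^{2E}$, so this exceptional event is negligible. Equation (15) gives
$$\ln\rho(U)=E\big(\cos(2\pi U/P)+o(1)\big). \tag{16}$$

We now give every non-root class $B$ demands. Its relative binomial weight satisfies
$$1-\frac{2N^2}{B}\le\binom B{B/2+N}\Big/\binom B{B/2}\le1.$$
Restoring these weights multiplies $\rho(U)$ by a factor between $1-(2/B)\mathbb E_U\sum_rN_r^2$ and $1$, where $\mathbb E_U$ refers to the unweighted system given $U$.

That system has $n_1=e^{O(\ln^2T)}$ terms. Their values are independent variables conditioned on congruences of probability $P^{-n}\rho(U)\ge(2P)^{-n}$. Before conditioning, each has $\mathbb Ee^{\alpha y^2/2}=O(1)$. Jensen's inequality therefore gives
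$$\frac\alpha2\,\mathbb E_U\sum y^2\le O(n_1)+n\ln(2P).$$
The defining relations also give $|N_r|\le P+2\sum|y|$. Hence $\mathbb E_U\sum_rN_r^2\le e^{O(\ln^2T)}$.

A choice $B=e^{O(\ln^2T)}$ now puts the factor in $[1/2,1]$. We have constructed a *pinning gadget* with $e^{O(\ln^2T)}$ demands, whose root has weight $\binom PU\rho(U)$ with $\rho$ obeying (16).

### D. Slow Relaxation and Hardness

*Proof of Theorem 2(i).* Use one gadget. Let $\mathcal A$ be the less probable of $\{U<P/2\}$ and $\{U>P/2\}$. It contains $U=0$ or $U=P$. Since $P=o(E)$, equation (16) gives
$$\frac{\pi(U=P/2)}{\pi(\mathcal A)}\le2^Pe^{-(2-o(1))E}\le e^{-E}.$$
One step changes $U$ by at most one. Starting from $\pi(\cdot\mid\mathcal A)$, the chain therefore leaves $\mathcal A$ within $e^T$ steps with probability at most $e^{T-E}=o(1)$. Some individual initial state has the same property. As $\pi(\mathcal A)\le1/2$, the claim follows. ∎

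*Proof of Theorem 2(ii).* We use Petrank's theorem [16]. Consider three-dimensional matching with three ground sets of size $n_0$, where each element lies in at most three triples. For some $\epsilon_0>0$, it is NP-hard to distinguish instances with a perfect matching from those whose largest matching has size at most $(1-\epsilon_0)n_0$.

Set $T=\lceil e^{\sqrt{\ln n_0}}\rceil$. Create one gadget, with root $U_i$, for each triple $i$. For each element $z$, add the spring
$$y_z=\sum_{i\ni z}U_i-P.$$
There are $n_0^{O(1)}$ demands. The construction takes polynomial time, because the Fourier coefficients are needed only to constant relative accuracy. Pad with demands on private links until $M=n_0^{C_1}$ for a fixed integer $C_1$, and take $c=C_1^{-1/2}$.

Suppose a perfect matching exists, and let $n_2\le3n_0$ be the number of triples. Setting $U_i=P$ on the matching and $U_i=0$ elsewhere gives weight at least $e^{n_2E(1-o(1))}$.

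Call a triple *bad* if $P/10\le U_i\le9P/10$, and an element *bad* if $|y_z|\ge P/10$. We have $1-\cos(\pi/5)>1/6$ and $\alpha P^2/100>E$. The total weight of states with at least $b$ bad items is therefore at most
$$2^{Pn_2}\exp\big(n_2E(1+o(1))-bE/6\big).$$
With probability $1-o(1)$, an equilibrium state thus has $o(n_0)$ bad items.

Keep the triples with $U_i>9P/10$ that contain no bad element. They are disjoint, because a common element would be bad. An element that is not bad and lies in no bad triple belongs to some triple with $U_i>9P/10$. By bounded occurrence, the retained triples cover all but $o(n_0)$ elements.

An approximate sampler would consequently find a matching larger than $(1-\epsilon_0)n_0$ with probability at least $3/4-o(1)$. Such a matching can be checked, and none exists in the negative case. Hence NP = RP. ∎

## VII. Comparison Between the Two Mechanisms

The two proofs meet at the same scale. In Section V, each additional row in a cluster costs a power of $1/T$, but allows the integer null vectors to grow by a factor $d$. Translation invariance controls the expansion until those vectors reach the smoothing length. For bounded $d$ this takes order $\ln T$ rows, leaving a term of size $\exp(-\Theta(\ln^2T))$.

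Section VI realizes such a term. Each gear level doubles the period and pays a power of $1/T$ to pass through a kink. The remaining periodic potential competes with the entropic stiffness of a class of demands, which can be as small as $1/M$. The two balance when $\ln^2T$ is of order $\ln M$.

## VIII. Conclusions

For integer flows and bounded overlap, the worst-case equilibration threshold of the routing Hamiltonian (1), with $\lambda,\mu>0$, is $\exp(\Theta(\sqrt{\ln M}))$. At the upper end of this scale the original Metropolis update equilibrates in near-linear time. At the lower end every polynomial-time classical sampler fails on some instances, unless NP = RP. The obstruction applies equally to tensor-network samplers of polynomial cost.

The constant in the exponent remains open, as do the cases of non-integer flows and of a vanishing quadratic weight.
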